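\documentclass[twoside,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large Almost integer-valued entire functions: the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how closely an entire function of subexponential growth can
approach the integers at the points $1,2,3,\ldots$ without the nearest
integers being the values of a polynomial. For functions of order
$\rho\in(1/2,1)$ and type $\sigma$, the critical error is
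$\exp(-\frac12\rho\sigma^2n^{2\rho-1})$, and both the exponent and the
constant are best possible. More generally, we find the critical error for
regular rates of growth between $\exp\sqrt{r\log r}$ and $\exp r$. The proof
solves an extremal problem for functions bounded on consecutive integers, and
then shows that the nearest integers form a holonomic sequence. For order
$\rho\le 1/2$ we prove that an error $o(n^{-\rho})$ already forces a
polynomial.
\end{abstract}

\section{Entire functions with nearly integral values.}\label{sec:intro}

Write $\|x\|$ for the distance from $x\in\C$ to $\Z$, and
$M(r,f):=\max_{|z|\le r}|f(z)|$ for the maximum modulus of an entire function.
We call $h:(0,\infty)\to(0,\infty)$ \emph{admissible of order $\rho$} if
$h(r)/\sqrt r$ is nondecreasing, $h(r)/r$ is nonincreasing, and, as
$r\to\infty$,
\[
\frac{h(xr)}{h(r)}\to x^{\rho}\quad(x>0),\qquad
\frac{h(r)}{\sqrt{r\log r}}\to\infty,\qquad \frac{h(r)}{r}\to0 .
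\]
Necessarily $1/2\le\rho\le1$. The basic example is $h(r)=\sigma r^\rho$ with
$\sigma>0$ and $1/2<\rho<1$.

\begin{theorem}\label{thm:main}
Let $h$ be admissible of order $\rho$, let $0<\varepsilon<1$, and put
\[
E(r):=\frac{\rho\,h(r)^2}{2r}.
\]
Consider the entire functions $f$ with
\begin{equation}\label{eq:growth}
\log M(r,f)\le(1+o(1))\,h(r).
\end{equation}
\begin{itemize}
\item[(a)] Suppose that $f$ satisfies \eqref{eq:growth} and that
\[
\|f(n)\|\le\exp\big(-(1+\varepsilon)E(n)\big)
\]
for all large integers $n$. Then there is a polynomial $P\in\Q[z]$ such that
$P(n)$ is the integer nearest to $f(n)$ for all large $n$.
\item[(b)] Let $(\beta_n)$ be any real sequence. There is an $n_0$, and there
are continuum many integer sequences $(a_n)_{n\ge n_0}$, for each of which some
real entire function $f$ satisfies \eqref{eq:growth} and
\[
|f(n)-\beta_n-a_n|\le\exp\big(-(1-\varepsilon)E(n)\big)\qquad(n\ge n_0).
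\]
\end{itemize}
\end{theorem}

Only countably many integer sequences are eventually polynomial. Thus (b), with
$\beta_n=0$, shows that (a) fails when $1+\varepsilon$ is replaced by
$1-\varepsilon$. For $h(r)=\sigma r^\rho$ the dividing line is
\[
\|f(n)\|=\exp\Big(-\tfrac12\,\rho\,\sigma^2\,n^{2\rho-1}\Big).
\]
At the lower end of the range, the theorem locates the exact growth at which
rapid decay of $\|f(n)\|$ ceases to force a polynomial.

\begin{corollary}\label{cor:rapid}
Let $f$ be entire, with $\|f(n)\|=O(n^{-A})$ for every $A$. If
$\log M(r,f)=O(\sqrt{r\log r})$, then the integers nearest to $f(n)$ are
eventually the values of a polynomial. For every function $w(r)\to\infty$, this
becomes false under the weaker bound $\log M(r,f)=O(w(r)\sqrt{r\log r})$.
\end{corollary}

The subject starts with P\'olya's theorem \cite{Polya} that an entire function
of exponential type less than $\log2$, integral at the positive integers, is a
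polynomial. The question of how far integrality can be relaxed was taken up by
Gel'fond in 1929, and by Buck \cite{Buck} and Pisot \cite{Pisot46} in 1946; see
Waldschmidt's survey \cite[\S~1.3]{Waldschmidt}. Pisot allowed errors
$\kappa^n$ with $\kappa<1$. More recently, Jones and Qiu \cite{JonesQiu} proved
a theorem of this kind for functions definable in
$\mathbf{R}_{\mathrm{an},\exp}$, again with exponentially small errors. For a
function of order $\rho<1$, P\'olya's method of finite differences tolerates
errors of size $\exp(-n^{\rho+o(1)})$. Theorem~\ref{thm:main} lowers the
exponent $\rho$ to $2\rho-1$ and shows that nothing more can be gained, even in
the constant. We know of no earlier determination, proved or conjectured, of
this threshold.

Below order $1/2$ the errors may be much larger, and $f$ need not be entire.

\begin{theorem}\label{thm:slow}
Let $0<\rho\le1/2$. Let $f$ be holomorphic for large $|z|$ in an open sector
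containing the positive real axis, with $\log|f(z)|\le C|z|^\rho$ there. If
$\|f(n)\|=o(n^{-\rho})$, then the integers nearest to $f(n)$ are eventually the
values of a polynomial.
\end{theorem}

We do not claim that Theorem~\ref{thm:slow} is sharp. In particular, we cannot
decide whether $\|f(n)\|\to0$ suffices in that range. This is the counterpart
of Pisot's problem on $\|\lambda\theta^n\|\to0$ \cite{Pisot38}.

Both halves of Theorem~\ref{thm:main} come from one extremal problem, solved in
\S~\ref{sec:extremal}: how large can a function of given growth be at an
integer $X$ if it is bounded at $1,\ldots,X-1$? For polynomials of degree $d$,
the scale $\exp(cd^2/X)$ in such questions is due to Coppersmith and Rivlin
\cite{CoppersmithRivlin}. The idea of working with measures whose density is
constrained by that of the integers is Rakhmanov's
\cite{Rakhmanov96,Rakhmanov07}. In \S~\ref{sec:holonomy} we turn the upper
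bound into a linear recurrence for the nearest integers. To avoid any loss in
the constant, we allow this recurrence to have polynomial coefficients. This
use of the box principle goes back to Perelli and Zannier
\cite{PerelliZannier}; see \cite[Appendix~B]{CDT} for its place among the
arithmetic holonomy bounds. We complete the proof in \S~\ref{sec:conclusion},
and treat Corollary~\ref{cor:rapid} and Theorem~\ref{thm:slow} in
\S~\ref{sec:slow}.

\subsection{Notation.}
We set $h(0):=0$. The following consequences of admissibility are used without
comment. The function $h$ is increasing and subadditive, and
$h(xr)\le\sqrt x\,h(r)$ for $x\le1$. The function $E$ is nondecreasing,
$E(r)/r$ is nonincreasing, $\log r=o(E(r))$, and $E(r)=o(h(r))$.

Powers $z^\alpha$ are principal values. The Riesz measure of a subharmonic
function $u$ is $\Delta u/2\pi$. For $1/2\le\alpha\le1$ we put
\[
\Theta_\alpha(x):=
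\begin{cases}
x^\alpha,&0\le x\le4,\\
4^\alpha\big(1+\alpha\log(x/4)\big),&x\ge4.
\end{cases}
\]
This is an increasing convex function of $\log x$, so $\Theta_\alpha(|z|)$ is
subharmonic. The letter $C$ denotes a constant that may change from line to
line.

\section{An extremal problem on consecutive integers.}\label{sec:extremal}

Fix $\alpha\in[1/2,1]$. Throughout this section $X\to\infty$ through the
integers, and $T=T(X)>0$ satisfies
\begin{equation}\label{eq:regime}
\tau:=\frac TX\to0,\qquad \frac{T^2}{X\log X}\to\infty .
\end{equation}
Put $B:=\alpha T^2/(2X)$, so that $\log X=o(B)$ and $B=o(X)$.

\begin{proposition}\label{prop:extremal}
Let $\eta>0$. The following hold for all large $X$.
\begin{itemize}
\item[(i)] Let $g$ be entire, with $\log|g(z)|\le T(|z|/X)^\alpha$ for
$|z|\le4X$, and $|g(m)|\le1$ for $m=1,\ldots,X-1$. Then
$\log|g(X)|\le(1+\eta)B$.
\item[(ii)] There is a real entire function $\varphi$ with $\varphi(X)=1$ such
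that
\begin{align*}
\log|\varphi(m)|&\le-(1-\eta)B &&(m=1,\ldots,X-1),\\
\log|\varphi(z)|&\le T\,\Theta_\alpha(|z|/X)+C\log(1+|z|)-(1-\eta)B&&(z\in\C),
\end{align*}
where $C$ is an absolute constant.
\end{itemize}
\end{proposition}

\subsection{An explicit potential.}
We first construct a subharmonic function of the permitted growth that vanishes
on a whole interval. Put $\sigma:=T/X^\alpha$. For $X/2\le Y\le X$ let
\[
D_Y:=\big\{z\ne0:\ |\arg z|<\pi/(2\alpha),\ \ |(z/Y)^\alpha-1|<1\big\}.
\]
These domains increase with $Y$ and lie in $|z|<4X$. The map
$z\mapsto(z/Y)^\alpha-1$ takes $D_Y$ conformally onto the unit disc. Define
\[
u_Y(z):=
\begin{cases}
2\sigma Y^\alpha\,\big|\re\sqrt{(z/Y)^\alpha-1}\,\big|,&z\in D_Y,\\
T\,\Theta_\alpha(|z|/X),&z\notin D_Y.
\end{cases}
\]

\begin{lemma}\label{lem:u}
The function $u_Y$ is continuous and subharmonic on $\C$. It vanishes on
$[0,Y]$, and $0\le u_Y(z)\le T\Theta_\alpha(|z|/X)$. In $D_Y$, its Riesz
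measure is carried by $(0,Y)$ and has density
\begin{equation}\label{eq:kY}
k_Y(t)=\frac{\alpha\sigma t^{\alpha-1}}{\pi\sqrt{1-(t/Y)^\alpha}} .
\end{equation}
Moreover, $|u_Y(z)-u_Y(z')|=O(\sqrt B)$ whenever $|z-z'|\le1$.
\end{lemma}

\begin{proof}
Write $s^2=(z/Y)^\alpha-1$, so that
$\sigma|z|^\alpha=\sigma Y^\alpha|1+s^2|$. The identity
\[
|1+s^2|^2-(2\re s)^2=(1-|s|^2)^2
\]
gives the upper bound for $u_Y$. It also shows that the two formulas for $u_Y$
agree to first order along $\partial D_Y\smallsetminus\{0\}$. Each formula is
subharmonic on its own side, so $u_Y$ is subharmonic on $\C\smallsetminus\{0\}$.
It is continuous at the origin, and the submean inequality holds there because
$u_Y\ge0=u_Y(0)$.

On $D_Y\smallsetminus(0,Y]$ the function is harmonic, with
$|\nabla u_Y|=\alpha\sigma|z|^{\alpha-1}/|s|$. The jump of the normal
derivative across $(0,Y)$ gives \eqref{eq:kY}. Since $|s|^2\asymp|z-Y|/Y$ in
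$D_Y$, we have almost everywhere in $\C$
\[
|\nabla u_Y(z)|\le C\sigma|z|^{\alpha-1}+C\,TX^{-1/2}|z-Y|^{-1/2}.
\]
Integrate along a segment, and use $\sigma\le TX^{-1/2}=O(\sqrt B)$.
\end{proof}

Near $t=Y$ the density $k_Y$ exceeds the density of the integers. We correct
this by averaging over $Y$. Fix $\theta>0$, and put
\[
b:=\lfloor\theta^2B/2\rfloor,\qquad D:=D_{X-b},\qquad
U(z):=\frac1{\sqrt b}\int_0^{\sqrt b}u_{X-v^2}(z)\,dv .
\]
The function $U$ is subharmonic, vanishes on $[0,X-b]$, and inherits the bounds
of Lemma~\ref{lem:u}. In $D$, its Riesz measure is $k(t)\,dt$ on $(0,X)$, where
$k$ is the corresponding average of the $k_Y$, extended by zero to $t\ge Y$.
Put $t_1:=X\tau^{3/2}$, which tends to infinity by \eqref{eq:regime}.

\begin{lemma}\label{lem:U}
We have:
\begin{enumerate}
\item $U(X)=\theta B+o(B)$;
\item $k(t)=1/\theta+o(1)$ uniformly on $(X-b,X)$, and
$k(t)\le1/\theta+o(1)$ uniformly on $[t_1,X)$;
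\item $U(z)=\sigma|z|^\alpha+o(B)$ uniformly on $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $b=o(X)$, we have $u_{X-v^2}(X)=(2+o(1))\sqrt{2B}\,v$ uniformly in $v$. The
average is $(1+o(1))\sqrt{2Bb}$, which gives (1).

Let $\delta>0$ be small. For $t_1\le t\le(1-\delta)X$, formula \eqref{eq:kY}
gives $k(t)=O_\delta(\tau(t/X)^{-1/2})=O_\delta(\tau^{1/4})$. For
$(1-\delta)X\le t<Y$, it gives
\[
k_Y(t)=(1+O(\delta))\,\frac{\sqrt{2B}}{\pi\sqrt{Y-t}} .
\]
With $y=X-t$, the integral
$\int_0^{\min(\sqrt b,\sqrt y)}(y-v^2)^{-1/2}\,dv$ is at most $\pi/2$, with
equality when $y\le b$. Since $\sqrt{2B}/(2\sqrt b)\to1/\theta$ and $\delta$ is
arbitrary, (2) follows.

Finally, let $z\in\partial D$ and $X-b\le Y\le X$. Then $z\in\overline{D_Y}$,
and $u_Y(z)=2\sigma|\re\sqrt{q(z^\alpha-q)}|$ with $q=Y^\alpha$. Here
$|z^\alpha-q|\asymp q$, so the square root has bounded derivative in $q$. Hence
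$u_Y(z)$ differs from $u_{X-b}(z)=\sigma|z|^\alpha$ by
$O\big(\sigma(X^\alpha-(X-b)^\alpha)\big)=O(\tau b)=o(B)$.
\end{proof}

We shall replace measures by sets of integers as follows.

\begin{lemma}\label{lem:discrete}
Let $\mu$ be a measure on $[1,X]$ with density at most $1$, and put
$F(t):=\mu([1,t])$. Let $Z$ be the set of integers $m\in[1,X-1]$ with
$\lfloor F(m+1)\rfloor>\lfloor F(m)\rfloor$. Then, with an absolute implied
constant,
\[
\sum_{m\in Z}\log\max\big(|z-m|,\tfrac12\big)
=\int\log|z-t|\,d\mu(t)+O\big(\log(X+|z|)\big)\qquad(z\in\C).
\]
\end{lemma}

\begin{proof}
The counting function of $Z$ differs from $F$ by at most $1$. The function
$t\mapsto\log\max(|z-t|,\frac12)$ has supremum norm and total variation
$O(\log(X+|z|))$ on $[1,X]$. Integrate by parts. Removing the truncation at
$\frac12$ changes the integral by $O(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extremal}(i).}
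Take $1<\theta<1+\eta$. Let $G\ge0$ be the Green function of $D$. Transporting
it to the unit disc gives $G(X,t)=O((t/X)^\alpha)$ for $0<t\le t_1$. We remove
the mass near the origin by setting
\[
V(z):=U(z)+\int_0^{t_1}G(z,t)\,k(t)\,dt\qquad(z\in D).
\]
Then $V\ge U\ge0$, and
\[
V(X)=U(X)+O\big(T(t_1/X)^{2\alpha}\big)=U(X)+O(T\tau^{3/2})=\theta B+o(B).
\]
The Riesz measure $\mu$ of $V$ is $k(t)\,dt$ on $[t_1,X]$. Its density is at
most $1$ by Lemma~\ref{lem:U}(2). Let $Z$ be the set given by
Lemma~\ref{lem:discrete}. As $D$ is simply connected, we may write
$V(z)=\int\log|z-t|\,d\mu(t)+\re\Phi(z)$ with $\Phi$ holomorphic in $D$. Put
\[
\omega(z):=e^{\Phi(z)}\prod_{m\in Z}(z-m).
\]
Lemma~\ref{lem:discrete} gives $\log|\omega(z)|=V(z)+O(\log X)$ at points of $D$
at distance at least $\frac12$ from $Z$. It also gives
$\log|\omega'(m)|=V(m)+O(\log X)\ge-C\log X$ for $m\in Z$.

The closed discs $|z-m|\le\frac12$ with $1\le m\le X$ lie in $D$. Indeed, on
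them
\[
\re z^{-\alpha}\ge\cos(\pi/6)\,(X+1)^{-\alpha}>\tfrac12(X-b)^{-\alpha},
\]
which is the inequality defining $D$. Now consider the holomorphic function
\[
\frac{g(z)}{\omega(z)}-\sum_{m\in Z}\frac{g(m)}{\omega'(m)(z-m)}
\qquad(z\in D).
\]
The sum is $O(X^C)$ near $\partial D$ and at $z=X$. By Lemma~\ref{lem:U}(3), the
first term has upper limit at most $e^{o(B)}$ in modulus as $z\to\partial D$.
The maximum principle gives $|g(X)|\le e^{o(B)}|\omega(X)|$. Hence
$\log|g(X)|\le\theta B+o(B)$, uniformly in $g$. \qed

\subsection{Proof of Proposition~\ref{prop:extremal}(ii).}
Take $\max(0,1-\eta)<\theta<1$. Now $k\ge1$ on $(X-b,X)$, and therefore
\[
\Psi(z):=U(z)-\int_{X-b}^X\log|z-t|\,dt+\sum_{m=X-b}^{X}\log|z-m|
\]
is subharmonic on $\C$. Apply Lemma~\ref{lem:discrete} to Lebesgue measure on
$[X-b,X]$. It shows that $\Psi(z)\le U(z)+C\log(X+|z|)$ everywhere, and that
\[
\Psi(z)\ge U(z)-C\log X\ge\theta B-o(B)\qquad
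\text{for }\tfrac14\le|z-X|\le\tfrac12 .
\]
Let $\chi$ be a translate of a fixed smooth cutoff, equal to $1$ for
$|z-X|\le\frac14$ and to $0$ for $|z-X|\ge\frac12$. H\"ormander's theorem
\cite[Theorem~4.4.2]{Hormander}, which holds for every subharmonic weight on
$\C$, provides a solution of $\bar\partial v=\bar\partial\chi$ with
\[
\int_\C\frac{|v|^2e^{-2\Psi}}{(1+|z|^2)^{2}}
\le\int_\C|\bar\partial\chi|^2e^{-2\Psi}\le e^{-2\theta B+o(B)} .
\]
Near each of $m=X-b,\ldots,X$, the function $v$ is holomorphic and
$e^{-2\Psi}$ is not integrable, so $v(m)=0$. Thus $\varphi:=\chi-v$ is entire,
$\varphi(X)=1$, and $\varphi(m)=0$ for $X-b\le m<X$.

The oscillation of $U$ on discs of radius $1$ is $O(\sqrt B)$. The mean value
inequality on such discs therefore gives, uniformly in $z$,
\[
\log|\varphi(z)|\le U(z)-\theta B+o(B)+C\log(1+|z|).
\]
The term $\chi$ is covered by this bound, since it contributes only when
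$|z-X|\le\frac32$, where $U(z)=\theta B+o(B)$. Both required estimates follow,
because $U$ vanishes on $[0,X-b]$ and $U(z)\le T\Theta_\alpha(|z|/X)$. Finally,
replace $\varphi(z)$ by $\frac12\big(\varphi(z)+\overline{\varphi(\bar z)}\big)$.
\qed

\section{Holonomy of the nearest integers.}\label{sec:holonomy}

We return to an admissible function $h$ of order $\rho$. At a given scale it
may be compared with a pure power.

\begin{lemma}\label{lem:compare}
For every $\eta\in(0,1)$ there are exponents
$\frac12\le\alpha_-\le\rho\le\alpha_+\le1$ and a constant $C_0$ such that, for
all large $X$,
\begin{align}
h(r)&\le(1+\eta)\,h(X)\,(r/X)^{\alpha_-}+C_0&&(0\le r\le4X),\label{eq:hup}\\
h(r)&\ge(1-\eta)\,h(X)\,\Theta_{\alpha_+}(r/X)-C_0&&(r\ge0).\label{eq:hlow}
\end{align}
\end{lemma}

\begin{proof}
For small $\delta>0$, put $\alpha_-:=\max(\frac12,\rho-\delta)$ and
$\alpha_+:=\min(1,\rho+\delta)$. Potter's bounds \cite[Theorem~1.5.6]{BGT} and
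our monotonicity assumptions give an $r_0$ such that
\[
(1+\delta)^{-1}(r'/r)^{\alpha_-}\le h(r')/h(r)\le(1+\delta)(r'/r)^{\alpha_+}
\qquad(r_0\le r\le r').
\]
We also have
$\Theta_{\alpha_+}(x)\le4^{2\delta}(\alpha_+/\alpha_-)\,x^{\alpha_-}$ for
$x\ge1$. If $\delta$ is small enough, these inequalities give both claims for
$r\ge r_0$, without the term $C_0$. The choice $C_0=h(r_0)$ covers $r\le r_0$.
\end{proof}

\subsection{Propagation of zeros.}
Under the hypotheses of Theorem~\ref{thm:main}(a), a long enough initial string
of zeros among the nearest integers can never end. We need this with some room
in the hypotheses.

\begin{lemma}\label{lem:unique}
For every $\varepsilon\in(0,1)$ there are $\delta\in(0,\frac14)$ and $N_0$ with
the following property. Let $N\ge N_0$ be an integer, let $g$ be entire, and let
$(b_n)_{n\ge1}$ be integers, such that
\begin{align}
\log|g(z)|&\le(1+\delta)h(|z|)+\delta h(N)&&(z\in\C),\label{eq:g1}\\
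\log|g(n)-b_n|&\le-(1+\varepsilon)E(n)+\delta E(N)&&(n\ge1).\label{eq:g2}
\end{align}
If $b_n=0$ for all $n<N$, then $b_n=0$ for all $n$.
\end{lemma}

\begin{proof}
Choose $\delta\le\varepsilon/4$ with
$(1+\delta)(1+6\delta)^2\le1+\varepsilon/2$. Take $\alpha=\alpha_-$ and $C_0$
from Lemma~\ref{lem:compare}, with $\eta=\delta$. Suppose that $X\ge N$ and that
$b_n=0$ for all $n<X$. We show that $b_X=0$. Put
$\ell:=\lceil\delta h(X)+2C_0\rceil$ and
\[
\tilde g(z):=g(z)\,(z/X)^\ell\,
\exp\big((1+\varepsilon)E(X)\,z/X-\delta E(X)\big).
\]
For $1\le m<X$ we have $E(X)m/X\le E(m)$. So \eqref{eq:g2} gives
$|\tilde g(m)|\le1$.

Let $x=|z|/X\le4$. Then $1+\log x\le2x^\alpha$ and $x\le2x^\alpha$. By
\eqref{eq:g1} and \eqref{eq:hup},
\[
\log|\tilde g(z)|\le(1+\delta)^2h(X)x^\alpha+\ell(1+\log x)+2E(X)x
\le(1+6\delta)h(X)\,x^\alpha
\]
once $X$ is large. Proposition~\ref{prop:extremal}(i) thus applies with
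$T=(1+6\delta)h(X)$ and $\eta=\delta$. As $\alpha\le\rho$, it gives
$\log|\tilde g(X)|\le(1+\varepsilon/2)E(X)$. Consequently
$|g(X)|\le e^{-\varepsilon E(X)/4}$. Also $|g(X)-b_X|\le e^{-E(X)}$ by
\eqref{eq:g2}. If $N_0$ is large, the integer $b_X$ has absolute value less
than $1$.
\end{proof}

\subsection{The box principle.}

\begin{proposition}\label{prop:holonomic}
Let $f$ be as in Theorem~\ref{thm:main}(a), and let $a_n$ be an integer nearest
to $f(n)$. There are polynomials $Q_0,\ldots,Q_{L-1}\in\Z[z]$, not all zero,
such that
\[
\sum_{i<L}Q_i(n)\,a_{n+i}=0\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
After halving $\varepsilon$, we have
$|f(n)-a_n|=O(e^{-(1+2\varepsilon)E(n)})$. Take $\delta$ from
Lemma~\ref{lem:unique}, put $\gamma:=\delta^2/16$, and fix an integer
$J>256/\gamma^2$. There is a constant $C_1$ such that, for $0\le j<J$, $i\ge0$
and $n\ge1$,
\[
|z^jf(z+i)|\le C_1e^{(1+\delta)h(|z|)+2h(i)},\qquad
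n^j|f(n+i)-a_{n+i}|\le C_1e^{-(1+\varepsilon)E(n)} .
\]
Let $N$ be large, and put $L:=\lfloor\gamma N\rfloor$ and
$H:=\lfloor e^{\gamma E(N)}\rfloor$. To an integer array
$(q_{ij})_{0\le i<L,\,0\le j<J}$ with $|q_{ij}|\le H$ we attach
\[
g(z):=\sum_{i,j}q_{ij}\,z^jf(z+i),\qquad b_n:=\sum_{i,j}q_{ij}\,n^ja_{n+i}.
\]
We have $2h(L)\le\delta h(N)/2$ and $C_1LJH\le e^{\delta E(N)/2}$. Hence every
such pair satisfies \eqref{eq:g1} and \eqref{eq:g2}.

We count the vectors $(b_1,\ldots,b_{N-1})$ that can occur. Write
$g(z)=\sum_\nu g_\nu(z/N)^\nu$. By \eqref{eq:g1} we have
$M(2N,g)\le e^{3h(N)}$, so $|g_\nu|\le2^{-\nu}e^{3h(N)}$. The terms with
$\nu\ge d:=\lceil5h(N)\rceil$ contribute at most $1$ on $|z|\le N$. Round
$g_0,\ldots,g_{d-1}$ to nearest Gaussian integers. The number of possible
outcomes is at most
\[
(2e^{3h(N)}+3)^{2d}\le e^{31h(N)^2}.
\]
An outcome determines each $b_n$ with $n<N$ to within $d+1+e^{\delta E(N)}$,
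which leaves at most $e^{E(N)}$ choices for it. Since $NE(N)\le h(N)^2/2$, there
are at most $e^{32h(N)^2}$ vectors in all.

On the other hand, $NE(N)\ge h(N)^2/4$. The number of arrays with
$0\le q_{ij}\le H$ is therefore
\[
(H+1)^{LJ}\ge\exp\big(\gamma^2J\,h(N)^2/8\big)>e^{32h(N)^2}.
\]
Two of these arrays give the same vector. Their difference is a nonzero array
with $|q_{ij}|\le H$ and with $b_n=0$ for $n<N$. By Lemma~\ref{lem:unique},
$b_n=0$ for all $n$. Take $Q_i(z):=\sum_jq_{ij}z^j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:conclusion}

We use the P\'olya--Carlson theorem \cite{Carlson}: a series in $\Z[[x]]$
converging for $|x|<1$ either has the unit circle as a natural boundary, or is
a polynomial divided by $(1-x^q)^e$ for some positive integers $q$ and $e$.

\begin{lemma}\label{lem:poly}
Let $f$ be holomorphic for large $|z|$ in an open sector containing the positive
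real axis, with $\log|f(z)|\le o(|z|)$ there. Let $(a_n)$ be integers with
$f(n)-a_n\to0$. If $(a_n)$ eventually satisfies a nontrivial linear recurrence
with polynomial coefficients, then it is eventually given by a polynomial in
$\Q[z]$.
\end{lemma}

\begin{proof}
The series $\sum a_nx^n$ converges for $|x|<1$ and satisfies a nonzero linear
differential equation over $\C(x)$. It therefore continues analytically across
all but finitely many points of the unit circle. By the P\'olya--Carlson
theorem, $a_n=\sum_\xi P_\xi(n)\xi^n$ for large $n$, where the sum is over
finitely many roots of unity and the $P_\xi$ are polynomials. We must show that
$P_\zeta=0$ for $\zeta\ne1$.

Choose $\kappa>0$ so that the discs $|z-n|\le2\kappa n$ lie in the sector. Put
$K:=\lfloor\kappa n\rfloor$, let $S$ be the shift $n\mapsto n+1$, and let
$W:=((1+\bar\zeta S)/2)^K$. The absolute values of the coefficients of $W$ sum
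to $1$. Let $\xi\ne\zeta$ be a root of unity, and let $P$ be a polynomial of
degree at most $d\le K$. Expanding in powers of $S-1$ gives
\begin{equation}\label{eq:W}
\big|W\big(m\mapsto P(m)\xi^m\big)(n)\big|
\le\sum_{j\le d}\binom Kj\Big|\frac{1+\bar\zeta\xi}2\Big|^{K-j}
\max_{n\le m\le n+K}|P(m)| .
\end{equation}
This tends to zero if $d=o(n)$ and the maximum is at most $e^{o(n)}$.

By Cauchy's estimates, a Taylor polynomial of $f$ at $n$ with these two
properties approximates $f$ to within $o(1)$ on $[n,n+K]$. Taking $\xi=1$ in
\eqref{eq:W}, we get $(Wf)(n)\to0$, and hence $(Wa)(n)\to0$. The terms of $a_n$
with $\xi\ne\zeta$ contribute $o(1)$, again by \eqref{eq:W}. Therefore
\[
2^{-K}\sum_{j=0}^K\binom KjP_\zeta(n+j)\to0,
\]
which forces $P_\zeta=0$. Finally, $P_1\in\Q[z]$ because $P_1(n)\in\Z$ for all
large $n$.
\end{proof}

Part (a) of Theorem~\ref{thm:main} follows from
Proposition~\ref{prop:holonomic} and Lemma~\ref{lem:poly}.

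For part (b), choose $\eta>0$ with $(1-\eta)^3\ge1-\varepsilon/2$. Apply
Proposition~\ref{prop:extremal}(ii) with $T=(1-\eta)h(X)$ and with the exponent
$\alpha=\alpha_+$ of Lemma~\ref{lem:compare}. Here $B\ge(1-\eta)^2E(X)$. Put
$\epsilon_X:=e^{-(1-\varepsilon/2)E(X)}$. In view of \eqref{eq:hlow}, we obtain
for all integers $X\ge n_0$ real entire functions $\varphi_X$ such that
\[
\varphi_X(X)=1,\qquad|\varphi_X(m)|\le\epsilon_X\quad(1\le m<X),\qquad
|\varphi_X(z)|\le\epsilon_X\,e^{C_0}(1+|z|)^Ce^{h(|z|)} .
\]
Since $\log X=o(E(X))$, we may enlarge $n_0$ so that
$\sum_{X\ge n_0}e^{-\varepsilon E(X)/2}\le\frac12$.

Now choose $c_n\in[0,2)$ successively for $n=n_0,n_0+1,\ldots$, in such a way
that
\[
a_n:=\sum_{X=n_0}^nc_X\varphi_X(n)-\beta_n
\]
is an integer. As $\varphi_n(n)=1$, there are exactly two choices at each step,
and they give different values of $a_n$. This produces continuum many sequences
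$(a_n)$. For each of them, $f:=\sum_{X\ge n_0}c_X\varphi_X$ is a real entire
function with $\log M(r,f)\le h(r)+O(\log r)$. For $n\ge n_0$ it satisfies
\[
|f(n)-\beta_n-a_n|\le2\sum_{X>n}\epsilon_X\le e^{-(1-\varepsilon)E(n)} .
\]
This proves the theorem. \qed

\section{Functions of slow growth.}\label{sec:slow}

\subsection{Proof of Corollary~\ref{cor:rapid}.}
Given any function $A(r)\to\infty$, there is an admissible $h$ of order $1/2$
with $h(r)^2\le A(r)\,r\log r$ for large $r$. Indeed, take
$h(r)^2=r\log(r+e^2)\,e^{\psi(\log r)}$. Here $\psi$ is continuous and piecewise
linear, has slopes in $[0,\frac12]$ tending to zero, and tends to infinity
slowly enough.

For the first assertion, choose $A(r)\to\infty$ with $\|f(n)\|\le n^{-A(n)}$.
The corresponding $h$ satisfies \eqref{eq:growth}, and
$E(n)\le\frac14A(n)\log n$. So Theorem~\ref{thm:main}(a) applies. For the second
assertion, take $A=w^2$ and apply Theorem~\ref{thm:main}(b) with $\beta_n=0$.
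The resulting errors decay faster than any power of $n$, because
$E(n)/\log n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:slow}.}
We use Hankel determinants, in the manner of Pisot \cite{Pisot38} and Cantor
\cite{Cantor}, but on short windows that move with $n$. Let $a_n$ be an integer
nearest to $f(n)$, and put $H_R(n):=\det(a_{n+i+j})_{0\le i,j<R}$. Take
$\kappa<1$ as in the proof of Lemma~\ref{lem:poly}, and let
$R(n):=\lfloor\kappa n^{2\rho}/4\rfloor$. We claim that
\begin{equation}\label{eq:band}
H_{R}(n)=0\qquad\text{for }R\in\{R(n),R(n)+1\}\text{ and all large }n .
\end{equation}

Expand $f$ in its Taylor series at $n$. For $0\le m\le\kappa n$ this gives
$a_{n+m}=P(m)+e_m$, where $P$ is a polynomial of degree less than
$d=O(n^\rho)$, and
\[
|P(m)|\le e^{Cn^\rho},\qquad |e_m|\le\epsilon_nn^{-\rho},\qquad\epsilon_n\to0 .
\]
The matrix $(P(i+j))$ has rank at most $d$. Expand $H_R(n)$ by linearity in the
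columns. The terms that take more than $d$ columns from $(P(i+j))$ vanish. Since
$\sqrt R\le n^\rho$, Hadamard's inequality gives
\[
|H_R(n)|\le2^R\big(\sqrt R\,e^{Cn^\rho}\big)^d\,\epsilon_n^{R-d}
\le e^{O(R)}\,\epsilon_n^{R/2}<1 .
\]
As $H_R(n)$ is an integer, \eqref{eq:band} follows.

Jacobi's identity
\[
H_{R+1}(n)H_{R-1}(n+2)=H_R(n)H_R(n+2)-H_R(n+1)^2
\]
shows that $H_R(n)=H_{R+1}(n)=0$ implies $H_R(n+1)=0$. Moreover,
$R(n+1)\le R(n)+1$. Fix a large $n_1$. By \eqref{eq:band} and induction on
$n\ge n_1$, we get $H_R(n)=0$ whenever $R(n_1)\le R\le R(n)+1$.

There is thus a least $r\ge1$ such that $H_r(n)=0$ for all large $n$. If $r=1$,
then $a_n$ is eventually zero. Otherwise, the same implication and the
minimality of $r$ show that $H_{r-1}(n)\ne0$ for all large $n$. The matrices
defining $H_r(n)$ and $H_r(n+1)$ are then singular and share $r-1$ independent
rows, so they have the same kernel. Hence $(a_n)$ eventually satisfies a linear
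recurrence with constant coefficients, and Lemma~\ref{lem:poly} applies. \qed

\begin{example}
Let $\lambda\ne0$, $\sigma>0$ and $0<\rho\le1/2$. The sequence
$\lambda e^{\sigma n^\rho}$ grows faster than any polynomial, so
Theorem~\ref{thm:slow} gives
\[
\limsup_{n\to\infty}\ n^{\rho}\,\big\|\lambda e^{\sigma n^\rho}\big\|>0 .
\]
\end{example}

\end{document}
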